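\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\dg}{\dagger}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Exact two-body products of minimal length]
{Fermionic states and two-body rotations: exact products of minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real state of $N$ fermions in $M$ spin-orbitals is
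obtained from one Slater determinant by a fixed product of $D-1$
exponentials of generalized single and double excitations, where
$D=\binom MN$. For almost every state no shorter product exists. We prove
the same for the sectors of fixed spin projection, where we also allow
single excitations controlled by an empty orbital, and we treat complex
states with $2D-2$ factors. The products are explicit, and their angles
form a coordinate system away from a set of codimension two. As a
consequence, qubit states of fixed Hamming weight are prepared by circuits
of optimal size without ancillas.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
An electronic Hamiltonian involves at most two particles at a time, and it
is an old question whether operators of the same kind can produce its
eigenstates exactly. Nooijen \cite{No} asked whether a single exponential
of a two-body operator suffices. In general it does not (cf.\ \cite{Da}).
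Quantum algorithms use instead ordered products
\begin{equation}\label{eq:product}
\Psi=e^{\theta_L\ka_L}\cdots e^{\theta_2\ka_2}e^{\theta_1\ka_1}\Phi ,
\end{equation}
where $\Phi$ is a Slater determinant and each $\ka_k$ is an excitation
operator minus its adjoint. This is the disentangled form of unitary
coupled cluster theory, and it underlies adaptive variational algorithms
\cite{GEBM}.

If the states form a real vector space of dimension $D$, then a count of
parameters shows that $L\ge D-1$ factors are needed to reach all unit
vectors. Evangelista, Chan and Scuseria \cite{ECS} proved that $D-1$
factors suffice when excitations of all ranks are allowed. With one- and
two-body excitations alone they obtained an infinite product. Finite
products are provided by universality results, such as those in
\cite{Ar, BMTW, LL, SS}, but universality by itself does not determine
their length. A factor of high rank can be rewritten by several factors of
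low rank with the help of ancillas and multiple controls \cite{XLF}. There
are also circuits with the minimal number of parameters whose gates carry
a growing number of controls \cite{Fa}.

For gates of bounded size, the evidence that the parameter count can be
attained has been numerical. Gard et al.\ \cite{Ga} checked it for small
systems with number-conserving two-qubit gates. Burton, Marti-Dafcik, Tew
and Wales \cite{BMTW} postulated that $D-1$ factors suffice for a family of
spin-adapted one- and two-body generators, and supported this by examples.

\subsection{}
In this paper we determine the least length of an exact product
\eqref{eq:product} of one- and two-body excitations. It equals $D-1$, for
every number of particles and orbitals. Moreover, one explicit sequence of
generators serves all states at once, and only the angles depend on
$\Psi$.

\subsection{}
We now state the results more precisely. Let $a_p^\dg,a_p$ be the creation
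and annihilation operators, and let $n_p=a_p^\dg a_p$.

For $N$ particles in $M$ spin-orbitals we have $D=\binom MN$. In
Theorem~\ref{th:one} we construct an exact product of $D-1$ factors from
the excitations
\[
a_j^\dg a_{j-1},\qquad n_r\,a_j^\dg a_{j-1}=a_j^\dg a_r^\dg a_ra_{j-1}
\quad (r>j).
\]
These belong to the usual family of generalized singles and doubles. At
most $N^2D/M$ of the factors need to be two-body.

When the numbers of electrons of the two spins are fixed separately, the
dimension $D$ is a product of two binomial coefficients. In
Theorem~\ref{th:two} we again construct an exact product of $D-1$ factors,
each of which conserves both numbers. Here we also use doubles which move
one electron of each spin, and one two-body excitation of the form
$(1-n_r)a_p^\dg a_q$.

In both cases the angles are found by successive elimination, and they are
unique for generic $\Psi$. The same excitations give all complex states
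with $2D-2$ factors, which is again the least possible number.

The idea of removing one determinant at a time by a rotation, without
reviving those removed earlier, is that of \cite{ECS}. The difficulty with
two-body rotations is that each of them moves a large number of
determinants simultaneously. We order the determinants so that almost all
of those still present are rotated among themselves. The few remaining
ones have their lowest particles packed into the lowest orbitals, and a
single control then suffices to leave all of them at rest.

\subsection{}
Our factors conserve the particle number and, in Theorem~\ref{th:two}, the
spin projection. They do not in general conserve the total spin. In
particular, we do not settle the postulate of \cite{BMTW} for the
spin-adapted family in which it was formulated, nor its analogue for the
nearest-neighbor circuits of \cite{AWGP, Ga}. It would be interesting to
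have an exact product of minimal length in each sector of fixed total
spin.

\subsection{}
The paper has the following plan. In Section~\ref{sec:elim} we reduce the
problem to the existence of a combinatorial object, called an elimination
sequence, and we record the lower bound. We construct such a sequence for
fixed particle number in Section~\ref{sec:one}, and for fixed spin
projection in Section~\ref{sec:two}. Section~\ref{sec:appl} contains
applications to pairs of orthogonal states and to qubit circuits.

\section{Excitations and elimination sequences}\label{sec:elim}

\subsection{The Fock space}
Let $I$ be a finite ordered set of spin-orbitals. The real Clifford
algebra with generators $a_p,a_p^\dg$ $(p\in I)$ and relations
\[
a_pa_q^\dg+a_q^\dg a_p=\delta_{pq},\qquad
a_pa_q+a_qa_p=0,\qquad a_p^\dg a_q^\dg+a_q^\dg a_p^\dg=0
\]
acts on the Fock space, which is generated by a vacuum vector
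$e_\emptyset$ killed by all the $a_p$. The determinants
\[
e_S=a_{s_1}^\dg\cdots a_{s_N}^\dg e_\emptyset,\qquad
S=\{s_1<\cdots<s_N\}\subseteq I,
\]
form an orthonormal basis. For a family $X$ of subsets of $I$, we denote
by $\cH(X)$ the real span of the $e_S$ with $S\in X$.

\begin{definition}
An \emph{excitation} is an operator of one of the forms
\begin{equation}\label{eq:exc}
a_p^\dg a_q,\qquad n_r\,a_p^\dg a_q,\qquad a_p^\dg a_q\,a_r^\dg a_s,
\qquad (1-n_r)\,a_p^\dg a_q,
\end{equation}
where the indices are distinct. We call the first three forms
\emph{standard}, and the last one \emph{hole-controlled}.
\end{definition}

Thus an excitation is a product of two or four generators of the Clifford
algebra. The standard ones are, up to sign, the generalized singles and
doubles of coupled cluster theory. To an excitation $\tau$ we attach the
skew-adjoint operators
\[
\ka=\tau-\tau^\dg,\qquad \ka'=\sqrt{-1}\,(\tau+\tau^\dg).
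\]

Each of $\tau,\tau^\dg$ sends a determinant to zero or to a determinant up
to sign. At most one of $\tau e_S$ and $\tau^\dg e_S$ is nonzero, since
the first requires $p\notin S$ and the second requires $p\in S$. If one of
them is nonzero, say equal to $\pm e_T$, then we call $S$ \emph{active}
for $\tau$, and we call $T$ its \emph{partner}. The active sets fall into
pairs of partners. The operators $e^{\theta\ka}$ and $e^{\theta\ka'}$ fix
the inactive determinants and preserve the plane spanned by each pair.

A family $Z$ is \emph{$\tau$-closed} if it contains the partner of each of
its active members. In that case $\cH(Z)$ is stable under $\ka$, and
$\cH(Z)\otimes\C$ is stable under $\ka$ and $\ka'$.

\subsection{Elimination sequences}

\begin{definition}
Let $X$ be a family of $D\ge2$ subsets of $I$. An \emph{elimination
sequence} for $X$ consists of an enumeration $S_0,\ldots,S_{D-1}$ of $X$
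and excitations $\tau_1,\ldots,\tau_{D-1}$ such that, for each $k\ge1$,
\begin{enumerate}
\item $S_k$ is active for $\tau_k$;
\item both $\{S_0,\ldots,S_k\}$ and $X$ are $\tau_k$-closed.
\end{enumerate}
\end{definition}

In our applications, $X$ is $\tau_k$-closed because $\tau_k$ conserves the
particle numbers which define $X$.

\begin{theorem}\label{th:elim}
Suppose that $X$ has an elimination sequence, and set
\[
F(\theta)=e^{\theta_{D-1}\ka_{D-1}}\cdots e^{\theta_1\ka_1}e_{S_0}.
\]
\begin{enumerate}
\item The map $F$ sends $\R^{D-1}$ onto the unit sphere of $\cH(X)$.
\item For each unit vector $\Psi\in\cH(X)$ there is
$\theta\in[0,\pi)^{D-1}$ with $F(\theta)=\pm\Psi$. This $\theta$ is unique
for $\Psi$ outside a compact semialgebraic set of dimension at most $D-3$.
\item Each unit vector of $\cH(X)\otimes\C$ is equal, up to a scalar of
modulus one, to
\[
\big(e^{\theta_{D-1}\ka_{D-1}}e^{\varphi_{D-1}\ka'_{D-1}}\big)\cdots
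\big(e^{\theta_1\ka_1}e^{\varphi_1\ka_1'}\big)\,e_{S_0}
\]
for some real numbers $\theta_k,\varphi_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V_k$ be the span of $e_{S_0},\ldots,e_{S_k}$, and let $T$ be the
partner of $S_k$ for $\tau_k$. Then $e_T\in V_{k-1}$, and
$\ka_ke_T=\epsilon e_{S_k}$ with $\epsilon=\pm1$. Suppose that $v\in V_k$
has the coefficients $x,y$ on $e_T,e_{S_k}$. The vector
$e^{-\theta\ka_k}v$ lies in $V_k$, and its corresponding coefficients are
\begin{equation}\label{eq:rot}
x'=x\cos\theta+\epsilon y\sin\theta,\qquad
y'=y\cos\theta-\epsilon x\sin\theta .
\end{equation}
Hence there is $\theta\in[0,\pi)$ with $e^{-\theta\ka_k}v\in V_{k-1}$, and
it is unique unless $x=y=0$. We start from $\Psi$ and apply this for
$k=D-1,\ldots,1$. We arrive at a unit vector of $V_0$, which proves the
existence in (2). Since $S_0$ is the partner of $S_1$, we have
$e^{\pi\ka_1}e_{S_0}=-e_{S_0}$, and (1) follows.

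Now let $F(\theta)=\pm\Psi$ with $\theta\in[0,\pi)^{D-1}$. For every $k$,
the vector
\[
v_k=e^{-\theta_{k+1}\ka_{k+1}}\cdots e^{-\theta_{D-1}\ka_{D-1}}\Psi
=\pm e^{\theta_k\ka_k}\cdots e^{\theta_1\ka_1}e_{S_0}
\]
lies in $V_k$. So $\theta_k$ is determined by $v_k$, unless $v_k$ lies in
the subspace $x=y=0$ of $V_k$. The unit sphere of this subspace has
dimension $k-2$, and it is empty for $k=1$. Therefore $\theta$ is unique
unless, for some $k\ge2$, the vector $\Psi$ lies in the image of a
polynomial map defined on the product of this sphere with $D-1-k$ circles.
These images are compact semialgebraic sets of dimension at most $D-3$.
This proves (2).

Finally, let $v\in V_k\otimes\C$. By \eqref{eq:rot},
\[
\operatorname{Re}(\overline{x'}y')
=\operatorname{Re}(\bar xy)\cos2\theta
+\tfrac{\epsilon}{2}\big(|y|^2-|x|^2\big)\sin2\theta ,
\]
and we choose $\theta$ so that this vanishes. Then
$(x',y')=c\,(u,\sqrt{-1}\,w)$ with $|c|=1$ and $u,w\in\R$. The operator
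$e^{-\varphi\ka_k'}$ preserves the set of pairs of this form, and it acts
on $(u,w)$ as a rotation through the angle $\pm\varphi$. So
$e^{-\varphi\ka_k'}e^{-\theta\ka_k}v\in V_{k-1}\otimes\C$ for a suitable
$\varphi$. Descending on $k$ gives (3).
\end{proof}

\begin{remark}
The proof computes the angles from the coefficients of $\Psi$ with
$O(D^2)$ arithmetic operations and $O(D)$ evaluations of elementary
functions. It uses only the pairing of active sets, and not the signs in
the action of the Clifford algebra. All our results therefore hold as well
when the $a_p$ are replaced by qubit lowering operators, which commute for
different $p$.
\end{remark}

\subsection{The lower bound}
The following standard count of parameters allows the generators and their
order to depend on the state.

\begin{proposition}\label{prop:lower}
Fix a countable set of skew-symmetric operators on $\R^D$ and a unit
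vector $\Phi$. The unit vectors which have the form \eqref{eq:product} up
to sign, with $L<D-1$ and all $\ka_k$ in the given set, form a null subset
of the sphere. The same holds in the projective space of $\C^D$ for
skew-adjoint operators and $L<2D-2$.
\end{proposition}

\begin{proof}
There are countably many words $(\ka_1,\ldots,\ka_L)$. Each of them
defines a smooth map from $\R^L$ to a manifold of dimension greater than
$L$, and the image of such a map has measure zero.
\end{proof}

\section{The sector of fixed particle number}\label{sec:one}

\subsection{A tree of determinants}
We write $[m]=\{1,\ldots,m\}$ and $[0]=\emptyset$, and we call these sets
\emph{initial segments}. Let $0<N<M$, and let $X_{M,N}$ be the family of
$N$-element subsets of $I=[M]$.

We equip $X_{M,N}$ with the colexicographic order: $U<T$ if the largest
element which lies in exactly one of $U,T$ lies in $T$. We say that two
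sets \emph{agree above $j$} if they have the same elements greater than
$j$. The following properties are immediate from the definition.
\begin{itemize}
\item[(C1)] If $U\le T$ and $U$ does not agree with $T$ above $j$, then
every set which agrees with $U$ above $j$ is smaller than $T$.
\item[(C2)] If $T\cap[j]$ is an initial segment, then $T$ is the least
member of $X_{M,N}$ which agrees with $T$ above $j$.
\item[(C3)] If $U\le T\le U'$ and $U,U'$ agree above $j$, then $T$ agrees
with them above $j$.
\end{itemize}

Every $S\ne[N]$ in $X_{M,N}$ can be written uniquely as
\begin{equation}\label{eq:S}
S=[n-1]\cup\{j\}\cup P,\qquad 1\le n<j,\quad P\subseteq\{j+1,\ldots,M\}.
\end{equation}
We write $j(S)=j$. The \emph{parent} of $S$ is
\[
\pi(S)=[n-1]\cup\{j-1\}\cup P,
\]
and $S$ is a \emph{child} of $\pi(S)$. Note that $\pi(S)<S$, and that $S$
is determined by $\pi(S)$ and $j(S)$. We attach to $S$ the standard
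excitation
\begin{equation}\label{eq:tau}
\tau_S=
\begin{cases}
a_j^\dg a_{j-1}, & \text{if } P=\emptyset,\\
n_r\,a_j^\dg a_{j-1}, & \text{if } P\ne\emptyset \text{ and } r=\min P.
\end{cases}
\end{equation}
The sets $S$ and $\pi(S)$ are partners for $\tau_S$.

\begin{definition}
The total order $\prec$ on $X_{M,N}$ has $[N]$ as its least element. For
the other elements, $U\prec S$ if $\pi(U)<\pi(S)$, or if $\pi(U)=\pi(S)$
and $j(U)>j(S)$. We set $Z_S=\{U\mid U\preceq S\}$.
\end{definition}

\subsection{The elimination sequence}

\begin{theorem}\label{th:one}
The enumeration of $X_{M,N}$ in the order $\prec$, together with the
excitations $\tau_S$, is an elimination sequence. It remains so if the
factor $n_r$ in \eqref{eq:tau} is omitted whenever $j(S)>N$.

Consequently, every real state of $N$ fermions in $M$ spin-orbitals is
obtained from $e_{[N]}$ by a fixed product of $D-1$ exponentials of
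generalized singles and doubles, where $D=\binom MN$. Almost every state
requires this many factors.
\end{theorem}

The proof rests on two lemmas. For $T\in X_{M,N}$, put
\[
\cP(T)=\{U\ne[N]\mid \pi(U)\le T<U\}.
\]
If $T=\pi(S)$, then every $U\le T$ precedes $S$ in the order $\prec$.
Hence
\begin{equation}\label{eq:Z}
\{U\mid U\le T\}\subseteq Z_S\subseteq\{U\mid U\le T\}\cup\cP(T).
\end{equation}

\begin{lemma}\label{lem:pending}
Let $U\in\cP(T)$ and $h=j(U)$. Then $U$ agrees with $T$ above $h$, and we
have $h\notin T$ and $h-1\in T$.
\end{lemma}

\begin{proof}
The sets $\pi(U)$ and $U$ agree above $h$, so the first claim follows from
(C3). If $h\in T$, then $T$ agrees with $U$ above $h-1$. As $U\cap[h-1]$
is an initial segment, (C2) gives $U\le T$, which is false. So
$h\notin T$, and $T$ agrees with $\pi(U)$ above $h-1$. Now
$h-1\in\pi(U)$ and $\pi(U)\le T$ force $h-1\in T$.
\end{proof}

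\begin{lemma}\label{lem:key}
Let $S$ be as in \eqref{eq:S}, and let $T=\pi(S)$. Suppose that $U\in Z_S$
contains exactly one of $j-1$ and $j$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $U=S$ or $U=T$.
\item[(b)] $U<T$, and the set obtained from $U$ by interchanging $j-1$ and
$j$ is also smaller than $T$.
\item[(c)] $U>T$, $j-1\in U$, $j\le N$, $P\ne\emptyset$, and
$\min P\notin U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $j\notin T$, that $j-1\in T$, and that $T\cap[j-2]=[n-1]$ is an
initial segment.

First let $U\le T$. If $U$ does not agree with $T$ above $j$, then (b)
holds by (C1). If it does, then $U\le T$ forces $j\notin U$, whence
$j-1\in U$. So $U$ agrees with $T$ above $j-2$, and $U=T$ by (C2).

Now let $U>T$. Then $U\in\cP(T)$ by \eqref{eq:Z}. We put $h=j(U)$ and apply
Lemma~\ref{lem:pending}.

If $h=j$, then $U$ and $S$ agree above $j-1$, and both meet $[j-1]$ in an
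initial segment. Hence $U=S$.

Suppose that $h<j$. Since $h\notin T$, we have $h\le j-2$. Thus $\pi(U)$
agrees with $T$ above $j-2$, and $\pi(U)\ge T$ by (C2). It follows that
$\pi(U)=T$. But then $h<j$ means that $S\prec U$, contrary to $U\in Z_S$.

Finally, suppose that $h>j$. Since $h-1\in T$ and $j\notin T$, we have
$h-1\in P$. So $r=\min P$ is defined, and $j<r\le h-1$. The set
$U\cap[h-1]$ is an initial segment which contains exactly one of $j-1$ and
$j$, so it equals $[j-1]$. Therefore $j-1\in U$ and $r\notin U$. As $U$
contains $[j-1]\cup\{h\}$, we also have $j\le N$. This is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
We know that $S$ is active for $\tau_S$. Let $U\in Z_S$ be active for
$\tau_S$. Then $U$ contains exactly one of $j-1$ and $j$, and it contains
$\min P$ if $P\ne\emptyset$. So case (c) of Lemma~\ref{lem:key} does not
occur. In cases (a) and (b), the partner of $U$ lies in $Z_S$ by
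\eqref{eq:Z}. Thus $Z_S$ is $\tau_S$-closed. If $j>N$, then case (c) is
impossible in any event, and the same argument applies to
$a_j^\dg a_{j-1}$.

The last two assertions follow from Theorem~\ref{th:elim} and
Proposition~\ref{prop:lower}.
\end{proof}

\begin{example}
Let $M=5$ and $N=3$. The sequence begins with $123$ and continues as in
the following table, where the superfluous controls have been omitted.
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}\hline
$S$ & $\pi(S)$ & excitation & $S$ & $\pi(S)$ & excitation\\ \hline
$124$ & $123$ & $a_4^\dg a_3$ & $145$ & $135$ & $a_4^\dg a_3$\\
$125$ & $124$ & $a_5^\dg a_4$ & $235$ & $135$ & $n_3a_2^\dg a_1$\\
$134$ & $124$ & $n_4a_3^\dg a_2$ & $245$ & $145$ & $n_4a_2^\dg a_1$\\
$234$ & $134$ & $n_3a_2^\dg a_1$ & $345$ & $245$ & $n_4a_3^\dg a_2$\\
$135$ & $125$ & $n_5a_3^\dg a_2$ & & & \\ \hline
\end{tabular}
\end{center}
The left half is read first. For instance, the factor for $235$ also
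rotates the pair $134,234$, both of which are present at that stage. Its
control keeps $145$ at rest.
\end{example}

\begin{remark}
A control is needed only if $j(S)\le N$, and in that case $S$ meets $[N]$.
Each element of $[N]$ lies in $ND/M$ members of $X_{M,N}$. So at most
$N^2D/M$ factors are two-body, and all the others are orbital rotations.
\end{remark}

\begin{remark}
Recursions through sets whose lower part is an initial segment occur in
the work of Raveh and Nepomechie \cite{RN} and of Luo and Li \cite{LuL}.
There each rotation is made to act on a single pair of the determinants
present, by means of many controls or of ancillas. Here a rotation may act
on many pairs, and Lemma~\ref{lem:key} shows that one control is enough.
\end{remark}

We shall need one more property of the sequence. Put
\[
A_0=[N],\qquad A_1=[N-1]\cup\{N+1\}.
\]
The only child of $A_0$ is $A_1$, so these are the first two sets in the
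order $\prec$. From now on, $\tau_S$ denotes the excitation
\eqref{eq:tau} with its control retained.

\begin{lemma}\label{lem:root}
If $S\ne A_0,A_1$, then $A_0$ is inactive for $\tau_S$.
\end{lemma}

\begin{proof}
If $P\ne\emptyset$, then either $r\notin[N]$, or else $j-1$ and $j$ both
lie in $[N]$. If $P=\emptyset$, then $S=[N-1]\cup\{j\}$ with $j>N+1$, and
neither $j-1$ nor $j$ lies in $[N]$.
\end{proof}

\section{The sector of fixed spin projection}\label{sec:two}

\subsection{The enumeration}
Let $I$ be the disjoint union of $[M]$ and $[M']$, which label the
orbitals of the two spins. We mark the operators of the second kind with a
bar. The sector with $N$ particles of the first kind and $N'$ of the
second has its determinants labelled by
\[
X=X_{M,N}\times X_{M',N'},\qquad D=\binom MN\binom{M'}{N'}.
\]
We assume that $0<N<M$ and $0<N'<M'$. Otherwise one kind has a single
configuration, and we are in the setting of Section~\ref{sec:one}. The
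notation of that section is used for both factors of $X$.

For $B\in X_{M',N'}$ we define an excitation $\sigma_B$ as follows. If $B$
has a child, let $V$ be its last child in the order $\prec$, and let
$j=j(V)$. We then put
\begin{equation}\label{eq:sigma1}
\sigma_B=a_{N+1}^\dg a_N\,\bar a_{j-1}^\dg\bar a_j .
\end{equation}
If $B$ has no child, we put
\begin{equation}\label{eq:sigma2}
\sigma_B=(1-\bar n_1)\,a_{N+1}^\dg a_N .
\end{equation}

We enumerate $X$ by starting with $(A_0,[N'])$ and then appending one
block for each $B\in X_{M',N'}$, in increasing colexicographic order. The
block of $B$ consists of
\begin{enumerate}
\item[(i)] the pairs $(A_0,V)$ with $\pi(V)=B$, in the order $\prec$ of
$V$, with the excitations $\bar\tau_V$;
\item[(ii)] the pair $(A_1,B)$, with the excitation $\sigma_B$;
\item[(iii)] the pairs $(A,B)$ with $A\ne A_0,A_1$, in the order $\prec$
of $A$, with the excitations $\tau_A$.
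\end{enumerate}
Each element of $X$ is listed exactly once.

\subsection{The elimination sequence}

\begin{theorem}\label{th:two}
The above enumeration and excitations form an elimination sequence for
$X$.

Consequently, every real state with $N$ particles of one spin and $N'$ of
the other is obtained from one determinant by a fixed product of $D-1$
exponentials of one- and two-body excitations, each of which conserves $N$
and $N'$. Almost every state requires this many factors.
\end{theorem}

We begin with a lemma which explains the choice \eqref{eq:sigma2}.

\begin{lemma}\label{lem:leaf}
If $B\in X_{M',N'}$ has no child, then $1\notin B$, while $1\in U$ for all
$U\in\cP(B)$.
\end{lemma}

\begin{proof}
Suppose that $1\in B$, and let $l$ be maximal with $[l]\subseteq B$. Then
$l\le N'<M'$, and replacing $l$ by $l+1$ produces a child of $B$.

Suppose that $U\in\cP(B)$ and $1\notin U$. Then $h=j(U)$ is the least
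element of $U$. By Lemma~\ref{lem:pending}, $B$ contains $h-1$ and all the
elements of $U$ other than $h$. Hence $B=\pi(U)$, and again $B$ has a
child.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Fix $B$, and let
\[
Y=\{(A,U)\in X\mid U<B\}.
\]
All elements of $Y$ are listed before the block of $B$, and so is
$(A_0,B)$. The family $Y$ is closed for every excitation which moves only
a particle of the first kind.

If $V$ is a child of $B$ and $j=j(V)$, then $Y$ is also closed for
$\bar\tau_V$ and for the excitation in \eqref{eq:sigma1}. Indeed, suppose
that $(A,U)\in Y$ is active for one of them. Then $U\in Z_V$ contains
exactly one of $j-1$ and $j$. Since $U<B$, we are in case (b) of
Lemma~\ref{lem:key}, and the partner lies in $Y$.

We now go through the three parts of the block.

(i) The elements listed up to $(A_0,V)$ form the family
\[
Y\cup\{(A_0,U)\mid U\in Z_V\}.
\]
It is $\bar\tau_V$-closed by the above and by Theorem~\ref{th:one}.
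Moreover, $(A_0,V)$ is active.

(ii) The elements listed up to $(A_1,B)$ form the family
\[
Y\cup\{(A_0,B),(A_1,B)\}\cup\{(A_0,U)\mid U\in\cP(B)\}.
\]
Assume first that $B$ has a child, and let $V$ and $j$ be as in
\eqref{eq:sigma1}. The pairs $(A_1,B)$ and $(A_0,V)$ are partners for
$\sigma_B$, and $V\in\cP(B)$. Since $V$ is the last child of $B$, we have
$\{B\}\cup\cP(B)\subseteq Z_V$. Let $U\in\{B\}\cup\cP(B)$, and suppose
that $(A_0,U)$ is active. As $N\in A_0$, this requires $j\in U$ and
$j-1\notin U$. In Lemma~\ref{lem:key}, case (b) is excluded by $U\ge B$,
and case (c) is excluded by $j-1\notin U$. So $U=V$, and the family is
closed.

Assume next that $B$ has no child. By Lemma~\ref{lem:leaf}, the pairs
$(A_0,B)$ and $(A_1,B)$ are partners for $\sigma_B$, and all $(A_0,U)$
with $U\in\cP(B)$ are inactive. Again the family is closed.

(iii) The elements listed up to $(A,B)$ form the family
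\[
Y\cup\{(A',B)\mid A'\in Z_A\}\cup\{(A_0,U)\mid U\in\cP(B)\}.
\]
The middle part is $\tau_A$-closed by Theorem~\ref{th:one}, and its member
$(A,B)$ is active. The last part consists of inactive pairs, by
Lemma~\ref{lem:root}.

We thus have an elimination sequence. The remaining assertions follow from
Theorem~\ref{th:elim} and Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}
The excitation \eqref{eq:sigma2} is the only nonstandard one in the
sequence, and it occurs at most $\binom{M'}{N'}$ times. Its generator is
the difference of the commuting generators attached to $a_{N+1}^\dg a_N$
and $\bar n_1a_{N+1}^\dg a_N$. If one insists on standard excitations, one
therefore obtains an exact product with $D-1$ independent angles and at
most $D-1+\binom{M'}{N'}$ factors.
\end{remark}

\section{Two applications}\label{sec:appl}

In this section, $0<N<M$ and $D=\binom MN$.

\subsection{Pairs of orthogonal states}
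The orthonormal pairs in $\R^D$ form a manifold of dimension $2D-3$. So
the following product, which prepares for example a ground state and an
excited state simultaneously, also has minimal length.

\begin{corollary}
Let $D\ge3$. There is a fixed sequence of $2D-3$ standard excitations with
the following property. For every orthonormal pair $\Psi_0,\Psi_1$ in
$\cH(X_{M,N})$, the corresponding product $G$ of exponentials satisfies
\[
Ge_{A_0}=\Psi_0,\qquad Ge_{A_1}=\Psi_1
\]
for a suitable choice of the angles.
\end{corollary}

\begin{proof}
Let $(S_k,\tau_k)$ be the sequence of Theorem~\ref{th:one}, with all
controls retained. Choose a product $G_0$ of $D-1$ factors with
$G_0e_{A_0}=\Psi_0$. Then $G_0^{-1}\Psi_1$ is orthogonal to $e_{A_0}$. By
Lemma~\ref{lem:root}, the set $S_0=A_0$ is inactive for
$\tau_2,\ldots,\tau_{D-1}$. Hence $S_1,\ldots,S_{D-1}$ and these
excitations form an elimination sequence for $X_{M,N}\setminus\{A_0\}$.
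Theorem~\ref{th:elim} provides a product $G_1$ of $D-2$ factors which
fixes $e_{A_0}$ and sends $e_{A_1}$ to $G_0^{-1}\Psi_1$. We take
$G=G_0G_1$.
\end{proof}

\subsection{States of fixed Hamming weight}
We identify $e_S$ with the basis state of $M$ qubits whose ones are in the
positions $S$. Then $\cH(X_{M,N})\otimes\C$ is the space of states of
Hamming weight $N$.

\begin{corollary}\label{cor:qubit}
Every state of $M$ qubits of Hamming weight $N$ can be prepared exactly,
up to a global phase, by a circuit of $O(D)$ one-qubit and CNOT gates
without ancillas. The implied constant is absolute.
\end{corollary}

\begin{proof}
As $j-1$ and $j$ are consecutive, $a_j^\dg a_{j-1}$ sends each determinant
to zero or to a determinant with sign $+1$. So it acts on the qubits $j-1$
and $j$ only. By Theorems~\ref{th:elim}(3) and~\ref{th:one}, the state is
obtained from $e_{[N]}$ by $D-1$ unitaries, each of which acts on at most
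three qubits. Each such unitary is a product of a bounded number of
one-qubit and CNOT gates \cite{Ba}. The preparation of $e_{[N]}$ takes
$N\le D$ further gates.
\end{proof}

\begin{remark}
The order of growth in Corollary~\ref{cor:qubit} is optimal, by a count of
parameters. The circuits of \cite{Fa, RN} have size $O(ND)$ and no
ancillas. Luo and Li \cite{LuL} reached size $O(D)$ using up to $M-3$
ancillas.
\end{remark}

\end{document}
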